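# Fish's theorem on products of return-time sets, by averaging alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fish proved that if $A$ and $B$ have positive measure in two measure-preserving systems, then the product of their sets of return times contains $k\mathbb Z$, with $k$ bounded in terms of the two measures. We give a two-paragraph proof whose only tool is that a function cannot lie below its mean almost everywhere. It needs no product system, ultrafilters, Ramsey theorem or Fourier analysis. It also lowers Fish's triple exponential bound to a single exponential, and we show that exponential growth is necessary.

## 1. Introduction

A *system* $(X,\mu,T)$ is a probability space with an invertible, bi-measurable, measure-preserving map $T$. The set of return times of a measurable set $A\subset X$ is
$$R(A)=\{n\in\mathbb Z:\ \mu(A\cap T^nA)>0\}.$$
For $D,D'\subset\mathbb Z$, write $D\cdot D'=\{xy: x\in D,\ y\in D'\}$. We prove the main theorem of Fish [2] in the following explicit form.

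**Theorem.** *Let $(X,\mu,T)$ and $(Y,\nu,S)$ be systems, and let $A\subset X$ and $B\subset Y$ be measurable, with $\mu(A)\ge\alpha>0$ and $\nu(B)\ge\beta>0$. Put*
$$N=\lfloor 1/\alpha\rfloor,\qquad L=\operatorname{lcm}(1,\dots,N),\qquad M=\lfloor\beta^{-N}\rfloor .$$
*Then $k\mathbb Z\subset R(A)\cdot R(B)$ for some $k\in\{L,2L,\dots,ML\}$.*

Since $L\le N^N\le\alpha^{-N}$, we have
$$k\le(\alpha\beta)^{-1/\alpha}.$$
Fish's proof gives slightly more than he states, namely one $k$ that works for all sets of the given measures. This also follows from the Theorem, because each of $L,2L,\dots,ML$ divides $L\cdot M!$.

### Previous proofs

**Fish [2].** This is the simplest proof of the full theorem that I know. It rests on a lemma, with a proof due to Shkredov, that $R(A)$ contains a progression $mb,2mb,\dots,\ell mb$ for every $\ell\ge1$ and $b\neq0$, with $m$ bounded independently of $b$. The lemma comes from Poincaré recurrence in an $\ell$-fold product system. To represent $kb$, Fish applies the lemma to $b$. The resulting $m$ depends on $b$ and must be cancelled, so he puts a second factorial into $k$ and applies recurrence to $B$ with a step that depends on $m$. The outcome is the triple exponential
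$$k=\ell\cdot\big(\lfloor\alpha^{-\ell}\rfloor+1\big)!,\qquad \ell=\big(\lfloor1/\beta\rfloor+1\big)!.$$

**Goswami [3].** He proved that the product of an $IP^*$ set and an $IP_r^*$ set contains some $k\mathbb N$. This gives the inclusion in Fish's theorem, but his proof gives no bound on $k$. He shows that dilates of $IP^*$ sets are $IP^*$, uses idempotent ultrafilters to find a $k$ in several dilates at once, and concludes with the factorisation $kn=(jn)(k/j)$.

**Shkredov [5].** He treated the cyclic case, with $E_1,E_2\subset\mathbb Z_q$ of densities $\alpha\ge\beta$. Using Kloosterman sums, he found a divisor $d\ll\exp(C\beta^{-4})$ of $q$ with $d\mathbb Z_q\subset(E_1-E_1)\cdot(E_2-E_2)$, and remarked that the exponent $4$ can be lowered to $2+o(1)$. For $q$ without small prime factors, he also showed that a few dilates of a difference set cover $\mathbb Z_q$. From this he derived another proof, close in spirit to Goswami's and to ours.

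**Goswami and Liu [4].** They proved a stronger theorem, for arbitrary dense subsets of $\mathbb Z^2$. Their proof uses a classification of invariant measures on a solenoid and a Fourier-analytic bound.

### What is new

We find $k$ by sifting a single finite list of integers $N$ times and subtracting two survivors. We then finish with Goswami's factorisation.

- Compared with [2], the product system and the progression lemma disappear. So do the parameter that varies with the target and the factorial needed to cancel it. The arguments for $A$ and for $B$ become independent of each other, and each takes place in the original space.
- Compared with [3], all of the $IP^*$ and ultrafilter theory disappears, and we obtain the bound on $k$ that the full theorem requires.
- The bound is single exponential. For $\alpha=\beta=1/3$ it gives $k\le162$, whereas [2] gives $k=24\cdot(3^{24}+1)!$.

The averaging fact $(*)$ below is standard; it is the elementary finite form of Bergelson's intersectivity lemma [1]. Passing to nested subsets is likewise a familiar device from Ramsey theory. The contribution is that these suffice for the whole theorem.

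Section 2 is the complete proof. Sections 3 and 4 are supplements.

## 2. The proof

Let $C$ be a set of measure at least $\delta>0$ in a system $(Z,\lambda,U)$. Then:

> $(*)$ Every nonempty finite $F\subset\mathbb Z$ has a subset $F'$ with $|F'|\ge\delta|F|$ and $F'-F'\subset R(C)$.

Indeed, $\sum_{f\in F}1_{U^fC}$ has mean at least $\delta|F|$, so it is at least $\delta|F|$ on a set of positive measure. As $F$ has only finitely many subsets, some $F'\subset F$ with $|F'|\ge\delta|F|$ satisfies $\lambda\big(\bigcap_{f\in F'}U^fC\big)>0$. For $f,g\in F'$ we then have $\lambda(C\cap U^{f-g}C)=\lambda(U^gC\cap U^fC)>0$.

**Proof of the Theorem.** Start with $F_0=\{0,L,2L,\dots,ML\}$. For $j=1,\dots,N$ in turn, apply $(*)$ to $B$ and the set of integers $F_{j-1}/j$. This gives $F_j\subset F_{j-1}$ with
$$|F_j|\ge\beta|F_{j-1}|\qquad\text{and}\qquad (F_j-F_j)/j\subset R(B).$$
Since $|F_N|\ge\beta^N(M+1)>1$, we can choose two distinct elements of $F_N$. Let $k\in\{L,\dots,ML\}$ be their difference. Both lie in every $F_j$, so $k/j\in R(B)$ for **every** $j\in\{1,\dots,N\}$.

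Now let $n\neq0$ and apply $(*)$ to $A$ and $\{0,n,\dots,Nn\}$. Since $\alpha(N+1)>1$, at least two elements survive, so $jn\in R(A)$ for **some** $j\in\{1,\dots,N\}$. This also holds for $n=0$, because $0\in R(A)$. Hence, for every integer $n$,
$$kn=(jn)\cdot\frac kj\in R(A)\cdot R(B).\qquad\blacksquare$$

## 3. Difference sets, without the correspondence principle

The proof used nothing about return times except $(*)$, which includes the fact that $0\in R(C)$. Difference sets satisfy $(*)$ directly, so both corollaries in [2] follow without Furstenberg's correspondence principle. Write $d^*$ for upper Banach density.

**Corollary.** *Let $\alpha,\beta>0$.*

1. *If $E_1,E_2\subset\mathbb Z$ satisfy $d^*(E_1)\ge\alpha$ and $d^*(E_2)\ge\beta$, then $k\mathbb Z\subset(E_1-E_1)\cdot(E_2-E_2)$ for some integer $1\le k\le(\alpha\beta)^{-1/\alpha}$.*
2. *If $q\ge1$ and $E_1,E_2\subset\mathbb Z_q$ satisfy $|E_1|\ge\alpha q$ and $|E_2|\ge\beta q$, then $d\mathbb Z_q\subset(E_1-E_1)\cdot(E_2-E_2)$ for some positive divisor $d\le(\alpha\beta)^{-1/\alpha}$ of $q$.*

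**Proof.** (1) Let $d^*(E)\ge\delta$ and let $F\subset\mathbb Z$ be finite and nonempty. Choose intervals $I_r$ with $|I_r|\to\infty$ and $|E\cap I_r|/|I_r|\to d^*(E)$. Then
$$\frac1{|I_r|}\sum_{t\in I_r}|F\cap(E-t)|=\sum_{f\in F}\frac{|E\cap(I_r+f)|}{|I_r|}\longrightarrow d^*(E)\,|F|.$$
So a largest set of the form $F'=F\cap(E-t)$, $t\in\mathbb Z$, has at least $\delta|F|$ elements. Clearly $F'-F'\subset E-E$. Thus $(*)$ holds with $E-E$ in place of $R(C)$, and the proof of the Theorem applies word for word.

(2) Apply (1) to the preimages of $E_1$ and $E_2$ in $\mathbb Z$, and reduce modulo $q$. We have $k\mathbb Z_q=d\mathbb Z_q$ for $d=\gcd(k,q)\le k$. $\blacksquare$

For $\alpha\ge\beta$, part (2) gives $d\le\exp\big(2\beta^{-1}\log(1/\beta)\big)$ for every modulus $q$. This improves the bound $\exp(C\beta^{-4})$ of [5], and also the refinement indicated there.

## 4. Exponential growth is necessary

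**Proposition.** *For every $0<\alpha<1$ there are a system and a set $A$ of measure $\alpha$ with the following property. If $k\ge1$ and $k\mathbb Z\subset R(A)\cdot R(A)$, then every positive integer $q<1/\alpha$ divides $k$.*

**Proof.** Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|\cdot\|$ denote distance to $0$ in $\mathbb T$. For a nonempty open arc $I$ and a prime $p$, the set $\{\theta:p\theta\in I\}$ is open, nonempty and invariant under translation by $1/p$. Its union over all primes $p$ is therefore open and dense. Applying Baire's theorem to these unions, for arcs with rational endpoints, we obtain $\theta$ such that $\{p\theta:p\text{ prime}\}$ is dense in $\mathbb T$.

Let $T$ be rotation by $\theta$ on $\mathbb T$ with Lebesgue measure, and let $A=[0,\alpha)$. Every $x\in R(A)$ satisfies $\|x\theta\|<\alpha$.

Suppose that $q<1/\alpha$ does not divide $k$. Then $q$ divides no divisor $d$ of $k$, so $\|d/q\|\ge1/q>\alpha$ for all such $d$, positive or negative. Choose a prime $p$ with $p\theta$ so close to $1/q$ that $\|dp\theta\|>\alpha$ for all $d\mid k$. In any factorisation of $kp$ into two integers, one factor has the form $dp$ with $d\mid k$. That factor is not in $R(A)$, so $kp\notin R(A)\cdot R(A)$. $\blacksquare$

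In particular, when $1/\alpha$ is not an integer, every admissible $k$ in this example is a multiple of $L$, just as in the Theorem.

Let $k_0(\alpha)$ be the least valid bound on $k$ in Fish's theorem for two sets of measure $\alpha$. The prime number theorem gives $\log\operatorname{lcm}(1,\dots,n)\sim n$. The Proposition and the Theorem therefore yield
$$(1+o(1))\,\frac1\alpha\ \le\ \log k_0(\alpha)\ \le\ (1+o(1))\,\frac1\alpha\log\frac1\alpha\qquad(\alpha\to0).$$
So, for sets of equal measure, the bound from Section 2 is optimal up to a logarithmic factor in the exponent. I do not know whether that factor can be removed.
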